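\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\KL}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the oracle inequality for covariance estimation
via Cholesky decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits ChoSelect, a procedure of Verzelen that estimates a large
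precision matrix by selecting the support of its Cholesky factor. We give a
short and self-contained proof of its non-asymptotic Kullback oracle
inequality. The argument rests on one Chernoff bound for a ratio of sums of
squares, which amounts to computing a $2\times2$ determinant. It needs no
eigenvalue bound for random matrices and no exceptional event. It applies to
every penalty constant $K>1$ and also gives a stronger statement: the remainder
term depending on the target disappears, and the admissible size of the models
no longer depends on $K$.
\end{abstract}

\section{Introduction}

When the coordinates of a Gaussian vector are ordered, its precision matrix
$\Omega$ can be estimated by regressing each coordinate on the previous ones.
The regression coefficients form the Cholesky factor of $\Omega$. In high
dimension this factor must be regularized, for instance by banding
\cite{WP,BL} or by an $l_1$ penalty \cite{HLPL}.

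Verzelen \cite{V} selects the support of the factor by penalized maximum
likelihood. The main result of that paper, Theorem~4.4, states that the
resulting estimator, called ChoSelect, nearly achieves the best trade-off
between Kullback bias and penalty, whatever $\Omega$ is. Its proof adapts
arguments of Baraud, Giraud and Huet \cite{BGH} for fixed design and of
Verzelen \cite{Vreg} for Gaussian design. The loss is expanded with four
remainder terms. These are controlled on an event of large probability, through
deviations of $\chi^2$ variables and of eigenvalues of Wishart matrices, and the
complementary event is handled by H\"older's inequality. This takes six lemmas,
whose detailed proofs are given in a separate technical appendix. We know of no
other proof. The later analysis of $l_0$-penalized likelihood by van de Geer and
B\"uhlmann \cite{GB} allows an unknown ordering, but it requires assumptions on
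the covariance.

In this paper, we prove the theorem without expanding any sum of squares. The
criterion of ChoSelect is the logarithm of a residual sum of squares, and we
compare it directly with the logarithm of the squared norm of the noise. The
Chernoff bound for the ratio of these two sums is explicit
(Lemma~\ref{ratio}). It shows in one step that the criterion dominates both the
bias and the complexity of every model, as soon as $K>1$. The rest of the loss
has a distribution that does not depend on $\Omega$, and crude constants
suffice to bound it.

Several ingredients are classical. Comparing each candidate with the true
distribution and summing exponential bounds against weights goes back to Barron
and Cover \cite{BC}. The shape of the penalty comes from Birg\'e and Massart
\cite{BM}, and sums of expected positive parts are used in \cite{BGH}. For a
model without bias, Lemma~\ref{ratio} is the Chernoff argument for Beta
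variables found in Dasgupta and Gupta \cite{DG}. Rahnama Rad \cite{RR} applies
Chernoff bounds to differences of residual sums of squares in support recovery.
The exact law of the prediction error in Gaussian design appears in Breiman and
Freedman \cite{BF}, and Leeb \cite{Leeb} uses it to compare many models. Our
contribution is the form of Lemma~\ref{ratio} that retains the bias, and the
reduction of the oracle inequality to it.

Sections~\ref{sec:prelim} and~\ref{sec:proc} set up the notation and recall the
procedure. The risk bound is stated in Section~\ref{sec:risk} and discussed in
Section~\ref{sec:disc}. Section~\ref{sec:proofs} contains all the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Link with conditional regression}

Let $X=(X_1,\dots,X_p)$ be a centered Gaussian row vector with non-singular
covariance $\Sigma=\Omega^{-1}$. Write $\Omega=T^*S^{-1}T$, where $T$ is lower
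triangular with unit diagonal and $S=\mathrm{diag}(s_1,\dots,s_p)$. Let the
column vector $t_i\in\mathbb{R}^{i-1}$ contain the entries of row $i$ of $T$ to
the left of the diagonal. Then
\[
\epsilon_i:=X_i+X_{<i}t_i=X_i-\E[X_i\mid X_{<i}]
\]
has variance $s_i$ and is independent of $X_{<i}=(X_1,\dots,X_{i-1})$.

Let $\Omega'=T'^*S'^{-1}T'$ be another precision matrix. Since $|T|=|T'|=1$, the
Kullback divergence
$\KL(\Omega;\Omega')=\frac12[\tr(\Omega'\Sigma)-\log|\Omega'\Sigma|-p]$ satisfies
\begin{equation}\label{chain}
2\KL(\Omega;\Omega')=\sum_{i=1}^p\left[\log\frac{s_i'}{s_i}
+\frac{\Var(X_i+X_{<i}t_i')}{s_i'}-1\right].
\end{equation}

\subsection{Notations}

We observe $n$ independent copies of $X$, and bold letters denote samples. Thus
$\bX_i,\beps_i\in\mathbb{R}^n$, and $\bX_A$ is the $n\times|A|$ matrix of
observations of $X_A=(X_j)_{j\in A}$. We put $\|\cdot\|_n^2=\|\cdot\|^2/n$ and
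$x_+=\max(x,0)$. The symbol $\sim$ means equality in distribution. The letter
$L$ denotes a numerical constant and $L_K$ a constant depending only on $K$;
their values may change between occurrences.

\section{Description of the procedure}\label{sec:proc}

For each $i$, let $\M_i$ be a non-empty collection of subsets of
$\{1,\dots,i-1\}$, all of size less than $n$. A model is an element
$m=(m_1,\dots,m_p)$ of $\M=\M_1\times\dots\times\M_p$. Let
$\widehat t_{i,m_i}$ minimize $\|\bX_i+\bX_{<i}t\|_n^2$ over the vectors $t$
supported in $m_i$, and let $\widehat s_{i,m_i}$ be the minimum. These are the
Cholesky parameters of the maximum likelihood estimator $\widehat\Omega_m$ in
the model $m$.

Given a penalty $\pen(m)=\sum_i\pen_i(m_i)$, ChoSelect minimizes
\[
\tr\bigl(\widehat\Omega_m\bX^*\bX/n\bigr)-\log|\widehat\Omega_m|+\pen(m)
=p+\sum_{i=1}^p\bigl[\log\widehat s_{i,m_i}+\pen_i(m_i)\bigr]
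\]
over $\M$. The estimator is therefore
$\widetilde\Omega=\widehat\Omega_{\widehat m}$, where
\begin{equation}\label{select}
\widehat m_i\in\arg\min_{m_i\in\M_i}
\bigl[\log\widehat s_{i,m_i}+\pen_i(m_i)\bigr],\qquad 1\le i\le p.
\end{equation}

\section{Risk analysis}\label{sec:risk}

\subsection{Parametric estimation}

Let $t_{i,m_i}$ minimize $\Var(X_i+X_{<i}t)$ over the vectors supported in
$m_i$. The minimum is $s_{i,m_i}=\Var(X_i\mid X_{m_i})\ge s_i$. By
(\ref{chain}), these are the Cholesky parameters of the matrix $\Omega_m$ that
minimizes $\KL(\Omega;\cdot)$ in the model $m$. Define
\[
B_{i,m_i}=\log\frac{s_{i,m_i}}{s_i}\ge0,\qquad
U_{i,m_i}=\frac{\widehat s_{i,m_i}}{s_{i,m_i}},\qquad
F_{i,m_i}=\frac{(\widehat t_{i,m_i}-t_{i,m_i})^*\,\Sigma_{<i}\,
(\widehat t_{i,m_i}-t_{i,m_i})}{s_{i,m_i}},
\]
where $\Sigma_{<i}$ is the covariance of $X_{<i}$, and
\[
V_{i,m_i}=\log U_{i,m_i}+\frac{1+F_{i,m_i}}{U_{i,m_i}}-1.
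\]

\begin{proposition}\label{param}
For all $m\in\M$,
\[
2\KL(\Omega;\Omega_m)=\sum_{i=1}^pB_{i,m_i},\qquad
2\KL(\Omega;\widehat\Omega_m)=\sum_{i=1}^p\bigl(B_{i,m_i}+V_{i,m_i}\bigr).
\]
Moreover, if $|m_i|=d$, then $nU_{i,m_i}\sim\chi^2_{n-d}$ and
$F_{i,m_i}\sim\chi^2_d/\chi^2_{n-d+1}$, a ratio of independent variables.
\end{proposition}

\subsection{Main result}

\begin{definition}
Numbers $w_i(m_i)\ge0$, $m_i\in\M_i$, are called weights if
\begin{equation}\label{kraft}
\sum_{m_i\in\M_i,\ |m_i|=d}e^{-d\,w_i(m_i)}\le1
\qquad\text{for all $i$ and all $d\ge0$}.
\end{equation}
The complexity of $m_i$ is then
\[
\Delta_i(m_i)=\frac{|m_i|}{n-|m_i|}\Bigl(1+\sqrt{2w_i(m_i)}\Bigr)^2.
\]
\end{definition}

The main example is $w_i(m_i)=H_i(|m_i|)$, where $H_i(0)=0$ and
$H_i(d)=d^{-1}\log|\{m_i\in\M_i:|m_i|=d\}|$ for $d\ge1$.

\begin{theorem}\label{main}
Let $K>1$, $\eta>0$ and $n>8(1+\eta)$. Suppose that
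\[
\Delta_i(m_i)\le\eta\quad\text{and}\quad\pen_i(m_i)\ge K\Delta_i(m_i)
\qquad\text{for all $i$ and all $m_i\in\M_i$}.
\]
Then, for every $p$ and every precision matrix $\Omega$,
\begin{equation}\label{oracle}
\E\bigl[\KL(\Omega;\widetilde\Omega)\bigr]\le L_Ke^{5\eta}
\inf_{m\in\M}\Bigl[\KL(\Omega;\Omega_m)+\pen(m)+\frac pn\Bigr].
\end{equation}
\end{theorem}

\begin{remark}
Theorem~4.4 of \cite{V} concerns the weights $H_i$. It assumes $n\ge n_0(K)$
and $\eta<\eta(K)$, for an explicit function $\eta(K)<1$. Its conclusion is
(\ref{oracle}) with a constant $L_{K,\eta}$ and an additional term
\[
\tau_n=L_{K,\eta}\,n^{5/2}\bigl[p+\KL(\Omega;I_p)\bigr]e^{-nL_2(K,\eta)},
\qquad L_2(K,\eta)>0.
\]
Theorem~\ref{main} thus contains that result, with $n_0(K)=16$ and with
$\tau_n$ replaced by $0$.
\end{remark}

\begin{remark}
For banding, each $\M_i$ is nested and $H_i=0$. Taking $\eta=1$ and $n\ge17$,
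we may use all bandwidths up to $n/2$ with any $K>1$. This is the range
recommended in \cite{V} on empirical grounds.
\end{remark}

\subsection{Prior distributions and two-step procedures}

If $\pi_i$ is a positive probability on $\M_i$, the numbers
$w_i(m_i)=-\log\pi_i(m_i)/|m_i|$ satisfy (\ref{kraft}), with any choice of
$w_i(\emptyset)\ge0$. Hence Theorem~\ref{main} also contains Proposition~4.5
of \cite{V}. The same proof covers the two-step procedures of
\cite[Section~7]{V}, with the penalties considered here.

\begin{proposition}\label{twostep}
Keep the assumptions of Theorem~\ref{main}. Let $\widetilde\Omega^f$ be obtained
by restricting (\ref{select}) to non-empty data-dependent subcollections
$\widehat\M_i\subset\M_i$. For $m\in\M$, let $\mathbb{A}_m$ be the event that
$m_i\in\widehat\M_i$ for all $i$. Then
\[
\E\bigl[\KL(\Omega;\widetilde\Omega^f)\mathbf{1}_{\mathbb{A}_m}\bigr]
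\le L_Ke^{5\eta}\Bigl[\KL(\Omega;\Omega_m)+\pen(m)+\frac pn\Bigr].
\]
\end{proposition}

\section{Discussion}\label{sec:disc}

The two conditions of Theorem~\ref{main} play separate roles. The condition
$K>1$ serves only to control the bias and the complexity of the selected model
(Lemma~\ref{bias}), and this step holds for all $\eta$. The shape of the penalty
arises there from the identity
\[
\inf_{0<\lambda<1}\Bigl[\frac1{1-\lambda}+\frac{2w}{\lambda}\Bigr]
=\bigl(1+\sqrt{2w}\bigr)^2,
\]
where $\lambda$ is the Chernoff parameter. The bound $\eta$ serves only to
control the terms $V_{i,m_i}$ (Lemma~\ref{variance}), and this step does not
involve the penalty. This is why no relation between $K$ and $\eta$ is needed.

We have not optimized the factor $e^{5\eta}$. Exponential growth of this kind is
known in sparse regression with Gaussian design: Verzelen \cite{Vultra} gives
upper and lower bounds on the minimax prediction risk that are exponential in
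$k\log(p/k)/n$, where $k$ is the sparsity.

\section{Proofs}\label{sec:proofs}

\subsection{Some notations and probabilistic tools}

For integers $N\ge1$, $d\ge0$ and a real $b\ge0$, put
\[
R(N,d,b)=\frac{\sum_{j=1}^{N+d}g_j^2}{\sum_{j=1}^{N}(g_j+\sqrt b\,g_j')^2},
\]
where the $g_j$ and $g_j'$ are independent standard Gaussian variables.

\begin{lemma}\label{ratio}
For all $0<\lambda<1$ and $y\in\mathbb{R}$,
\[
\P\bigl[(1+b)^{1-\lambda}R(N,d,b)\ge e^y\bigr]
\le(1-\lambda)^{-d/2}e^{-\lambda Ny/2}.
\]
\end{lemma}

\begin{proof}
Let $r=e^y(1+b)^{\lambda-1}$. By Markov's inequality, the probability is at most
\[
\E\exp\Bigl\{\frac\lambda2\Bigl[\sum_{j\le N+d}g_j^2
-r\sum_{j\le N}(g_j+\sqrt b\,g_j')^2\Bigr]\Bigr\}
=(1-\lambda)^{-d/2}(\det M)^{-N/2},
\]
where $M$ is the positive definite matrix
\[
M=\begin{pmatrix}1-\lambda&0\\0&1\end{pmatrix}
+\lambda r\begin{pmatrix}1&\sqrt b\\\sqrt b&b\end{pmatrix}.
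\]
Two applications of the weighted arithmetic-geometric mean inequality give
\[
\det M=1-\lambda+\lambda r\bigl[1+(1-\lambda)b\bigr]
\ge1-\lambda+\lambda r(1+b)^{1-\lambda}
=1-\lambda+\lambda e^y\ge e^{\lambda y}.\qedhere
\]
\end{proof}

\begin{lemma}\label{chi}
Let $Q\sim\chi^2_N/N$ and $c(q)=(q+q^{-1})/2$. Then
$\P[c(Q)\ge e^y]\le2e^{-Ny/4}$ for all $y\ge0$.
\end{lemma}

\begin{proof}
Markov's inequality for $\exp\{N(1-q^{-1})Q/2\}$ shows that $(qe^{1-q})^{N/2}$
bounds $\P(Q\ge q)$ if $q\ge1$, and bounds $\P(Q\le q)$ if $0<q\le1$. The
function $c(q)(qe^{1-q})^2=\frac12(q+q^3)e^{2-2q}$ has derivative
$\frac12(1-q)(1-q+2q^2)e^{2-2q}$, so its maximum is $1$, attained at $q=1$.
Hence $(qe^{1-q})^{N/2}\le c(q)^{-N/4}$. Apply this at the two solutions of
$c(q)=e^y$.
\end{proof}

From now on we work with one row $i$ and drop this index, except in $X_i$ and
$X_{<i}$. Thus $m$ is an element of $\M_i$, with weight $w_m$ and complexity
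$\Delta_m$. We write $d=|m|$ and $N=n-d$. Since $n\le N(d+1)$, condition
(\ref{kraft}) yields, for $0<\rho<1$,
\begin{equation}\label{sum}
\sum_{m\in\M_i}\frac{\rho^{|m|}e^{-|m|w_m}}{n-|m|}
\le\frac1n\sum_{k\ge0}(k+1)\rho^k=\frac1{n(1-\rho)^2}.
\end{equation}

\subsection{Proof of Proposition \ref{param}}

The residual $\zeta=X_i+X_{<i}t_m$ has variance $s_m$ and is independent of
$X_m$. For $t$ supported in $m$, it follows that
\[
\Var(X_i+X_{<i}t)=s_m+(t-t_m)^*\Sigma_{<i}(t-t_m).
\]
Inserting this in (\ref{chain}) gives both identities.

Let $\Pi_m^\perp$ be the projection onto the orthogonal complement of the
columns of $\bX_m$. It has rank $N$ almost surely and is independent of
$\bzeta$. We have
\begin{equation}\label{rss}
n\widehat s_m=\|\Pi_m^\perp\bzeta\|^2,
\end{equation}
so $nU_m\sim\chi^2_N$.

If $d=0$, then $F_m=0$. Otherwise, let $\Sigma_m$ be the covariance of $X_m$.
The matrix $\bZ=\bX_m\Sigma_m^{-1/2}$ has independent standard Gaussian entries.
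With $G=\bZ^*\bZ$, the least squares formula reads
\[
F_m=\|G^{-1}\bZ^*\bzeta\|^2/s_m=u^*G^{-1}u,\qquad
u=G^{-1/2}\bZ^*\bzeta/\sqrt{s_m}.
\]
Given $\bZ$, the vector $u$ is standard Gaussian in $\mathbb{R}^d$, so it is
independent of $G$. The law of $G$ is invariant under orthogonal conjugation,
hence $F_m\sim\|u\|^2(G^{-1})_{11}$. Finally, $1/(G^{-1})_{11}$ is the squared
distance from the first column of $\bZ$ to the span of the other $d-1$ columns,
which has law $\chi^2_{N+1}$.\qed

\subsection{Proof of the risk upper bounds}

Put $W_m=\log(\widehat s_m/\|\beps\|_n^2)$. The normalization does not depend on
$m$, so $\widehat m$ minimizes $W_m+\pen(m)$. Since
$\|\beps\|^2/s\sim\chi^2_n$ is stochastically larger than $nU_m\sim\chi^2_N$,
\begin{equation}\label{meanW}
\E W_m=B_m+\E\log\chi^2_N-\E\log\chi^2_n\le B_m.
\end{equation}
As $K>1$, we can fix $\gamma\in(0,1/2)$, depending only on $K$, such that
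$(1-2\gamma)^{-1}\le K-2\gamma$.

\begin{lemma}\label{bias}
There is a random variable $\xi_1\ge0$ with $\E\xi_1\le L_K/n$ such that
\[
\gamma(B_m+\Delta_m)\le W_m+K\Delta_m+\xi_1\qquad\text{for all }m\in\M_i.
\]
\end{lemma}

\begin{proof}
Fix $m$ and let $b=s_m/s-1$, so that $B_m=\log(1+b)$. The variable
$\zeta-\epsilon$ is a linear function of $X_{<i}$ and is uncorrelated with
$X_m$. Hence $\epsilon$, $\zeta-\epsilon$ and $X_m$ are independent, and
$\Var(\zeta-\epsilon)=sb$. Condition on $\bX_m$ and take an orthonormal basis of
$\mathbb{R}^n$ whose first $N$ vectors span the range of $\Pi_m^\perp$. In this
basis, (\ref{rss}) shows that $e^{-W_m}\sim R(N,d,b)$.

Put $h=\sqrt{2w_m}$ and choose
\[
\lambda=\gamma+(1-2\gamma)\frac h{1+h},\qquad\text{so that}\qquad
1-\lambda=\gamma+(1-2\gamma)\frac1{1+h}.
\]
Both numbers are at least $\gamma$, and
\[
\frac1{1-\lambda}+\frac{h^2}\lambda
\le\frac{(1+h)+h(1+h)}{1-2\gamma}\le(K-2\gamma)(1+h)^2.
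\]
Since $N\Delta_m=d(1+h)^2$, this implies
\begin{equation}\label{calib}
N(K-\gamma)\Delta_m\ge d\Bigl[\frac1{1-\lambda}+\frac{2w_m}\lambda+\gamma\Bigr].
\end{equation}
Let $A_m=\gamma(B_m+\Delta_m)-W_m-K\Delta_m$ and $x\ge0$. If $A_m>x$, then
$(1-\lambda)B_m-W_m\ge y$ with $y=(K-\gamma)\Delta_m+x$. We apply
Lemma~\ref{ratio}, the inequality $-\log(1-\lambda)\le\lambda/(1-\lambda)$, and
then (\ref{calib}):
\[
\P(A_m>x)\le\exp\Bigl\{\frac\lambda2\Bigl[\frac d{1-\lambda}-Ny\Bigr]\Bigr\}
\le\exp\Bigl\{-dw_m-\frac\gamma2(\gamma d+Nx)\Bigr\}.
\]
Integrating over $x$ gives $\E(A_m)_+\le2(\gamma N)^{-1}e^{-\gamma^2d/2}e^{-dw_m}$.
Take $\xi_1=\sum_m(A_m)_+$ and use (\ref{sum}) with $\rho=e^{-\gamma^2/2}$.
\end{proof}

\begin{lemma}\label{variance}
There is a random variable $\xi_2\ge0$ with $\E\xi_2\le Le^{5\eta}/n$ such that
\[
V_m/2\le5e^{5\eta}\Delta_m+\xi_2\qquad\text{for all }m\in\M_i.
\]
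\end{lemma}

\begin{proof}
Fix $m$. Since $d/N\le\Delta_m\le\eta$, we have $N\ge n/(1+\eta)>8$, so
$N\ge9$. By Proposition~\ref{param}, $Q=nU_m/N\sim\chi^2_N/N$ and
$1+F_m\sim R(N+1,d,0)$. From $1+\log U_m\le U_m\le Q$ and
$n/N\le e^{\Delta_m}$, we get
\[
1+\frac{V_m}2\le\frac12\Bigl(Q+\frac nN\,\frac{1+F_m}Q\Bigr)
\le e^{\Delta_m}(1+F_m)\,c(Q).
\]
Let $x\ge0$ and $y=2\Delta_m+x$. If $1+V_m/2>e^{5\Delta_m+2x}$, then $1+F_m$ or
$c(Q)$ exceeds $e^y$. Lemma~\ref{ratio} with $\lambda=1/2$ and Lemma~\ref{chi}
therefore give
\[
\P\bigl[1+V_m/2>e^{5\Delta_m+2x}\bigr]\le(2^{d/2}+2)e^{-Ny/4}
\le3(2/e)^{d/2}e^{-dw_m}e^{-Nx/4},
\]
where we used $N\Delta_m\ge d+2dw_m$. Put $A_m'=1+V_m/2-e^{5\Delta_m}$. Then
\[
\E(A_m')_+=\int_0^\infty2e^{5\Delta_m+2x}\,
\P\bigl[1+V_m/2>e^{5\Delta_m+2x}\bigr]\,dx
\le\frac{24\,e^{5\eta}}{N-8}\,(2/e)^{d/2}e^{-dw_m}.
\]
Take $\xi_2=\sum_m(A_m')_+$. As $N-8\ge N/9$, the bound on $\E\xi_2$ follows
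from (\ref{sum}) with $\rho=\sqrt{2/e}$. It remains to note that
$e^{5\Delta_m}-1\le5e^{5\eta}\Delta_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $m\in\M_i$. We use in turn Lemma~\ref{variance}, Lemma~\ref{bias} together
with $K\Delta_{\widehat m}\le\pen(\widehat m)$, and the definition of
$\widehat m$:
\begin{align}
\tfrac12(B_{\widehat m}+V_{\widehat m})
&\le5e^{5\eta}(B_{\widehat m}+\Delta_{\widehat m})+\xi_2\notag\\
&\le5\gamma^{-1}e^{5\eta}
\bigl[W_{\widehat m}+\pen(\widehat m)+\xi_1\bigr]+\xi_2\notag\\
&\le5\gamma^{-1}e^{5\eta}\bigl[W_m+\pen(m)+\xi_1\bigr]+\xi_2.\label{final}
\end{align}
By (\ref{meanW}), the expectation of the last line is at most
$L_Ke^{5\eta}[B_m+\pen(m)+1/n]$. Summing over the $p$ rows and applying
Proposition~\ref{param} gives (\ref{oracle}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{twostep}]
On $\mathbb{A}_m$, the bound (\ref{final}) holds in every row for the model
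selected from $\widehat\M_i$. Its right-hand side is always non-negative by
Lemma~\ref{bias}. We may therefore drop the indicator on that side before taking
expectations, and conclude as above.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGH} Y.~Baraud, C.~Giraud and S.~Huet (2009). Gaussian model selection
with an unknown variance. \emph{Ann. Statist.} 37, 630--672.

\bibitem{BC} A.~R. Barron and T.~M. Cover (1991). Minimum complexity density
estimation. \emph{IEEE Trans. Inform. Theory} 37, 1034--1054.

\bibitem{BL} P.~J. Bickel and E.~Levina (2008). Regularized estimation of large
covariance matrices. \emph{Ann. Statist.} 36, 199--227.

\bibitem{BM} L.~Birg\'e and P.~Massart (2007). Minimal penalties for Gaussian
model selection. \emph{Probab. Theory Related Fields} 138, 33--73.

\bibitem{BF} L.~Breiman and D.~Freedman (1983). How many variables should be
entered in a regression equation? \emph{J. Amer. Statist. Assoc.} 78, 131--136.

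\bibitem{DG} S.~Dasgupta and A.~Gupta (2003). An elementary proof of a theorem
of Johnson and Lindenstrauss. \emph{Random Structures Algorithms} 22, 60--65.

\bibitem{GB} S.~van de Geer and P.~B\"uhlmann (2013). $\ell_0$-penalized maximum
likelihood for sparse directed acyclic graphs. \emph{Ann. Statist.} 41,
536--567.

\bibitem{HLPL} J.~Z. Huang, N.~Liu, M.~Pourahmadi and L.~Liu (2006). Covariance
matrix selection and estimation via penalised normal likelihood.
\emph{Biometrika} 93, 85--98.

\bibitem{Leeb} H.~Leeb (2008). Evaluation and selection of models for
out-of-sample prediction when the sample size is small relative to the
complexity of the data-generating process. \emph{Bernoulli} 14, 661--690.

\bibitem{RR} K.~Rahnama Rad (2009). Sharp sufficient conditions on exact
sparsity pattern recovery. arXiv:0910.0456.

\bibitem{V} N.~Verzelen (2010). Adaptive estimation of covariance matrices via
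Cholesky decomposition. \emph{Electron. J. Stat.} 4, 1113--1150.
arXiv:1010.1445.

\bibitem{Vreg} N.~Verzelen (2010). High-dimensional Gaussian model selection on
a Gaussian design. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46,
480--524. arXiv:0808.2152.

\bibitem{Vultra} N.~Verzelen (2012). Minimax risks for sparse regressions:
ultra-high dimensional phenomenons. \emph{Electron. J. Stat.} 6, 38--90.
arXiv:1008.0526.

\bibitem{WP} W.~B. Wu and M.~Pourahmadi (2003). Nonparametric estimation of
large covariance matrices of longitudinal data. \emph{Biometrika} 90, 831--844.

\end{thebibliography}

\end{document}
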